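\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}

\title[Periodicity and Reversal by Counting]
{Periodicity and Reversal for Rotor Walk by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
A rotor walk leaves each vertex of a finite directed graph according to a
periodic schedule. Suppose that it is sent back to its source whenever it
reaches a target. Giacaglia, Levine, Propp and Zayas-Palmer proved that the
targets it hits form a purely periodic sequence, and that reversing every
schedule reverses this sequence. We give short, self-contained proofs of
both theorems. They use only the pigeonhole principle and the fact that a
trail in a graph with equal indegrees and outdegrees can get stuck only
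where it began.
\end{abstract}

\maketitle

\section{Introduction} \label{sec-intro}

In a rotor walk, each vertex of a graph dispatches the walker to its
neighbors in a fixed cyclic order. Giacaglia, Levine, Propp and
Zayas-Palmer \cite{GLPZ} showed that several features of these local orders
are inherited by the order in which the walk visits a set of targets. We
derive their local-to-global principles from one counting lemma, which
applies to a suitable finite ``packet'' of moves:
\begin{itemize}
\item Sliding the packet forward gives periodicity
(Theorem~\ref{thm-periodic}).
\item Turning the unused part of the packet upside down gives reversal
(Theorems~\ref{thm-reversal} and~\ref{thm-palindromic}).
\item Repeating each move of the packet gives repetitiveness
(Theorem~\ref{thm-repeat}).
\end{itemize}

The setting is that of \cite{GLPZ}. Fix a finite, strongly connected
directed graph $G$ on a vertex set $V$; loops and parallel arcs are allowed.
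Write $d(v,w)$ for the number of arcs from $v$ to $w$, and $d(v)\geq 1$ for
the outdegree of $v$. Fix also a \emph{source} $s\in V$ and a nonempty set
$T\subseteq V$ of \emph{targets}, such that every arc leaving a target ends
at $s$.

A \emph{rotor mechanism} at $v$ lists the arcs leaving $v$ in some order.
We denote their endpoints by $v^1,\dots,v^{d(v)}$ and set
$v^{i+d(v)}=v^i$ for all $i\in\Z$. The \emph{rotor walk} starts at $s$, and
its $i$-th departure from $v$ takes it to $v^i$. The targets that it visits,
listed in order, form the \emph{hitting sequence} $t_1,t_2,\dots$. Since
parallel arcs are allowed and the orders are arbitrary, this covers all
periodic exit patterns and all initial positions of the rotors.

For example, take targets $p,q,r$ and one further vertex $a$, with
mechanisms
\begin{align*}
s &\rightarrow a,p,\dots \quad\text{(period 2)},\\
a &\rightarrow q,r,a,\dots \quad\text{(period 3)},
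\end{align*}
and a single arc from each target to $s$. The walk is
\[
s,a,\mathbf{q},s,\mathbf{p},s,a,\mathbf{r},s,\mathbf{p},
s,a,a,\mathbf{q},s,\mathbf{p},s,a,\mathbf{r},s,\mathbf{p},\dots.
\]
It is not periodic, as its opening $s,a,q$ never recurs. Yet the hitting
sequence repeats the word $q,p,r,p$ from the outset.

\begin{thm}[\cite{GLPZ}] \label{thm-periodic}
There is an integer $D\geq 1$ such that $t_{n+D}=t_n$ for all $n\geq 1$.
\end{thm}

To \emph{reverse} the mechanism at $v$ is to replace $v^i$ by
$v^{d(v)+1-i}$. Let $\tilde t_1,\tilde t_2,\dots$ be the hitting sequence
obtained by reversing every mechanism. In the example it repeats the word
$p,r,p,q$.

\begin{thm}[\cite{GLPZ}] \label{thm-reversal}
Every period $\ell$ of $(t_n)$ is a period of $(\tilde t_n)$, and
$\tilde t_i=t_{\ell+1-i}$ for $1\leq i\leq \ell$.
\end{thm}

A periodic sequence is \emph{palindromic} if its fundamental period is a
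palindrome. When every sequence $v^1,v^2,\dots$ is palindromic, reversing
the mechanisms does not change the walk, so Theorem~\ref{thm-reversal} has
the following consequence.

\begin{thm}[\cite{GLPZ}] \label{thm-palindromic}
Palindromic rotor mechanisms produce a palindromic hitting sequence.
\end{thm}

Finally, a sequence is \emph{$m$-repetitive} if it is a concatenation of
constant blocks of length $m$.

\begin{thm}[\cite{GLPZ}] \label{thm-repeat}
If $v^1,v^2,\dots$ is $m$-repetitive for every vertex $v$, then so is
$t_1,t_2,\dots$.
\end{thm}

The idea is to ask only \emph{how often} each target occurs in a block of
the hitting sequence. Lemma~\ref{prop-packet} answers this question without
tracing the walk, and comparing two blocks that differ by one term then
identifies that term. The complete proofs of Theorems~\ref{thm-periodic}
and~\ref{thm-reversal} consist of Lemmas~\ref{prop-packet}
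and~\ref{prop-vector} and the arguments in
\textsection\ref{subsec-periodic} and \textsection\ref{subsec-reversal}.
In \textsection\ref{subsec-period} we also recover the bound on the period
given in \cite{GLPZ}.

\subsection*{Related Work}

The proof in \cite{GLPZ}, the only earlier proof of
Theorems~\ref{thm-periodic} and~\ref{thm-reversal} that we know, builds on
the abelian property and on the action of the sandpile group on spanning
forests \cite{HLMPPW}. It introduces an equivalence relation on rotor
configurations and characterizes it by cycle pushing; for reversal it adds
antiparticles and loop-erasure. We need none of these tools, and we do not
reprove the structural results about equivalence obtained along the way
in \cite{GLPZ}.

Our two lemmas are forms of known facts. The argument for
Lemma~\ref{prop-packet} is the classical one of Hierholzer \cite{Hie73} for
Euler tours, which has long been applied to rotor walk on Eulerian graphs
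\cite{PDDK96,FLP}. The closest statement is the theorem of Dohrau,
G\"artner, Kohler, Matou\v{s}ek and Welzl \cite{DGKMW} that a ``switching
flow'' certifies the destination of a walk with two-state rotors; see
\cite[Theorem~1]{Has25} for a version with many particles and targets. The
least action principle of Friedrich and Levine \cite{FL13} is in the same
spirit. The vectors in Lemma~\ref{prop-vector} are the period vectors of
Bj\"orner and Lov\'asz \cite[Proposition~4.1]{BL92}. They are used in
\cite{Pha15,Tot15,FL15} to describe the tour into which a rotor walk
\emph{eventually} settles. The contribution of this note is to combine these
facts, by sliding and complementing a packet, so as to control the hitting
sequence from its first term.

\section{Stacks and balanced packets} \label{sec-packets}

As in \cite{DF91,GLPZ}, we picture an infinite stack of cards at each vertex
$v$, with the $i$-th card from the top pointing to $v^i$. At each step the
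walker removes the top card at its current vertex and goes where that card
points.

In this section the stacks need not be periodic. We ask only that the cards
at $v$ point to out-neighbors of $v$, and that each out-neighbor occur
infinitely often. The set of vertices visited infinitely often is then
nonempty and closed under following arcs, so it is all of $V$. Thus the
hitting sequence is infinite, and we may cut the walk into \emph{runs}, the
$n$-th run ending with the step from $t_n$ back to $s$.

\subsection{The counting lemma} \label{subsec-count}

\begin{definition}
Let $P$ be a finite set of cards, of which $P(v)$ lie at the vertex $v$. We
call $P$ a \emph{packet} if it consists of the top $P(v)$ cards of the stack
at $v$, for every $v$. We call $P$ \emph{balanced} if exactly $P(v)$ of its
cards point to $v$, for every $v$.
\end{definition}

For instance, the first $n$ runs form a closed walk, so the cards that they
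use form a balanced packet. The next lemma says that every balanced packet
predicts the hits correctly, even if it does not arise in this way. We write
multisets of targets as formal sums, and put
\[
\tau(P)=\sum_{t\in T}P(t)\,t .
\]

\begin{lemma} \label{prop-packet}
Let $P$ be a balanced packet with $n$ cards at targets. Then the first $n$
runs use only cards of $P$, and
\[
t_1+\dots+t_n=\tau(P).
\]
\end{lemma}

\begin{proof}
Stop the walk the first time it is about to take a card outside $P$, and let
$v$ be its position. It has left $v$ exactly $P(v)$ times, since $P$ is a
packet. It has entered $v$ at most $P(v)$ times, since $P$ is balanced. If
$v\neq s$, it would have entered $v$ once more than it has left, which is
impossible. So $v=s$, and the walk has entered $s$ exactly $P(s)$ times.
Hence it has used every card of $P$ that points to $s$, and in particular
every card of $P$ that lies at a target. It has therefore left each target
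$t$ exactly $P(t)$ times, completing $n$ runs within $P$.
\end{proof}

\subsection{Repetitive stacks} \label{subsec-repeat}

The lemma already gives Theorem~\ref{thm-repeat}, with no use of
periodicity.

\begin{proof}[Proof of Theorem~\ref{thm-repeat}]
Thin the stacks by keeping one card from each block of $m$, and let
$t'_1,t'_2,\dots$ be the resulting hitting sequence. Take the cards used in
the first $n$ runs of the thinned walk, and replace each by its block. This
gives a balanced packet for the original stacks, so by
Lemma~\ref{prop-packet},
\[
t_1+\dots+t_{mn}=m(t'_1+\dots+t'_n).
\]
Subtracting the same identity for $n-1$ shows that
$t_{m(n-1)+1},\dots,t_{mn}$ are all equal to $t'_n$.
\end{proof}

\section{Full turns and periodicity} \label{sec-periodic}

From now on the stacks come from rotor mechanisms.

\subsection{Period vectors} \label{subsec-vector}

A \emph{period vector} is a vector $k$ of positive integers such that
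\begin{equation} \label{e.vector}
k(v)\,d(v)=\sum_{w\in V}k(w)\,d(w,v)\qquad\text{for all }v\in V.
\end{equation}
This condition involves only $G$, and not the order of the arcs.

\begin{lemma} \label{prop-vector}
A period vector exists.
\end{lemma}

\begin{proof}
By the pigeonhole principle, there are two times at which the walker has the
same position and, for every $v$, has made the same number of departures
from $v$ modulo $d(v)$. Between these times it follows a closed walk, which
uses every arc leaving $v$ the same number of times, say $k(v)$. Equating
exits from $v$ with entrances to $v$ gives \eqref{e.vector}. Some $k(w)$ is
positive, and by \eqref{e.vector} positivity passes from a vertex to its
out-neighbors. Since $G$ is strongly connected, $k$ is positive everywhere.
\end{proof}

Fix any period vector $k$, and set
\[
h(v)=k(v)\,d(v),\qquad D=\sum_{t\in T}h(t)\geq 1.
\]
Among any $h(w)$ consecutive cards at $w$, exactly $k(w)d(w,v)$ point to
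$v$. So \eqref{e.vector} has the following meaning:
\begin{equation} \label{e.window}
\parbox{0.8\textwidth}{\emph{If we choose $h(v)$ consecutive cards from the
stack at each vertex $v$, starting at arbitrary depths, then the chosen set
is balanced.}}
\end{equation}

\subsection{Proof of periodicity} \label{subsec-periodic}

\begin{proof}[Proof of Theorem~\ref{thm-periodic}]
After $n\geq 0$ runs the walker is back at $s$. By \eqref{e.window}, the top
$h(v)$ cards of the remaining stacks form a balanced packet. Applying
Lemma~\ref{prop-packet} to these stacks gives
\[
t_{n+1}+\dots+t_{n+D}=\sum_{t\in T}h(t)\,t .
\]
The right side does not depend on $n$. Comparing $n$ with $n+1$ yields
$t_{n+1}=t_{n+D+1}$.
\end{proof}

\subsection{The period} \label{subsec-period}

This subsection is an aside, and is not used later. Assume that $s\notin T$,
since otherwise $V=\{s\}$. Let $V_0=V-T$, and define
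$\Delta:\Z^{V_0}\to\Z^{V_0}$ by
\[
(\Delta f)(v)=f(v)\,d(v)-\sum_{w\in V_0}f(w)\,d(w,v).
\]
The \emph{sandpile group} of $G$ relative to $T$ is
$\Z^{V_0}/\Delta\Z^{V_0}$. It is a standard fact that $\det\Delta\neq 0$, so
that this group is finite; see \cite[\textsection2]{HLMPPW}, which also
identifies it with the group of recurrent sandpiles. Under that
identification, the class of the indicator $\delta_s$ of the source is the
element called $g_s$ in \cite{GLPZ}.

\begin{lemma} \label{prop-order}
The order $N$ of $\delta_s$ in the sandpile group is a period of the hitting
sequence.
\end{lemma}

\begin{proof}
We may assume that $d(t)=1$ for all targets $t$, as this affects neither the
walk nor $\Delta$. On $V_0$, equation \eqref{e.vector} reads
$\Delta(k|_{V_0})=D\delta_s$. Choose $f\in\Z^{V_0}$ with
$\Delta f=N\delta_s$. Since $\det\Delta\neq0$, the positive solution
$k'=(N/D)k$ of \eqref{e.vector} agrees with $f$ on $V_0$. At a target,
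\eqref{e.vector} gives $k'(t)=\sum_{w\in V_0}f(w)d(w,t)$, which is also an
integer. Thus $k'$ is a period vector with $\sum_{t\in T}k'(t)d(t)=N$, and
we may use it in place of $k$ in \textsection\ref{subsec-periodic}.
\end{proof}

\section{Complementary packets and reversal} \label{sec-reversal}

\subsection{Turning a packet over} \label{subsec-turn}

Let $P$ be the packet consisting of the top $h(v)$ cards at each vertex $v$.
It is balanced by \eqref{e.window}. Since $d(v)$ divides $h(v)$, the
reversed stack at $v$ begins with
\[
v^{h(v)},\ v^{h(v)-1},\ \dots,\ v^{1}.
\]
These are the cards of $P$ at $v$, in the opposite order. Consequently, if
$Q\subseteq P$ is a packet for the original stacks, then $P-Q$ is a packet
for the reversed stacks. Moreover, if $Q$ is balanced, then so is $P-Q$, by
subtraction.

In the example of \textsection\ref{sec-intro} we may take $k(s)=k(p)=2$ and
$k(a)=k(q)=k(r)=1$, so that $D=4$. Here is $P$, with a bar separating the
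cards used in the first run from the rest:
\[
s:[\,a\mid p,a,p\,],\quad
a:[\,q\mid r,a\,],\quad
p:[\ \mid s,s\,],\quad
q:[\,s\mid\ ],\quad
r:[\ \mid s\,].
\]
The cards to the right of the bars, read backwards, form a balanced packet
for the reversed stacks. So the first three hits of the reversed walk must
be $p,p,r$ in some order.

\subsection{Proof of reversal} \label{subsec-reversal}

\begin{proof}[Proof of Theorem~\ref{thm-reversal}]
For $0\leq n\leq D$, let $P_n$ be the balanced packet used by the first $n$
runs of the original walk, so that $\tau(P_n)=t_1+\dots+t_n$. By
Lemma~\ref{prop-packet}, we have $P_n\subseteq P$ and
$\tau(P)=t_1+\dots+t_D$. Hence $P-P_n$ is a balanced packet for the reversed
stacks, with $D-n$ cards at targets. Applying Lemma~\ref{prop-packet} to it
gives
\[
\tilde t_1+\dots+\tilde t_{D-n}=\tau(P)-\tau(P_n)=t_{n+1}+\dots+t_D .
\]
Comparing $n=D-i$ with $n=D-i+1$ yields $\tilde t_i=t_{D+1-i}$ for
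$1\leq i\leq D$.

It remains to pass from $D$ to an arbitrary period $\ell$. By
\textsection\ref{subsec-periodic}, both hitting sequences have period $D$,
because $D$ does not depend on the order of the arcs. Extend $(t_n)$ to all
$n\in\Z$ with period $D$. The extension still has period $\ell$, and so
$\tilde t_i=t_{1-i}=t_{\ell+1-i}$ for all $i\geq 1$. This proves both
assertions.
\end{proof}

\end{document}
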